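# Inflation Thresholds and Arnol'd Diffusion in a Closed Universe with a Massive Conformal Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calzetta and El Hasi gave numerical and perturbative evidence that chaos and Arnol'd diffusion can decide whether a closed universe with a massive conformal field inflates. We prove two theorems about their models. For the homogeneous model we determine, up to absolute constants and for all masses, the least initial momentum that leads to inflation. For large mass it is an arbitrarily small fraction of the separatrix value. For the inhomogeneous model, with small mass and any finite set of distinct mode frequencies, we prove that the distribution of energy among the modes can follow any prescribed path, and that the fate of the last universe can also be prescribed.

## 1 Introduction

This paper concerns a closed Friedmann–Robertson–Walker (FRW) universe with vacuum energy $\Lambda$ and a conformally coupled scalar field of mass $m$. A universe leaves the singularity $a=0$ with some momentum $P=|p_a|$. If it recollapses, the equations continue regularly into a new universe, and we call the resulting sequence a *history*. For $m=0$ the momentum $P$ is the same in every cycle, and inflation occurs exactly when $P>1/\sqrt{8\Lambda}$.

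Calzetta and El Hasi [1] studied how a mass changes this picture. With one homogeneous field mode they found a stochastic layer through which some histories escape and inflate. With a second mode they found numerical signs of Arnol'd diffusion. They proposed these effects as a way to reach inflation without a large initial radiation density.

Related work has mostly concerned the presence of chaos. For $\Lambda=0$, resonance overlap [2] and Melnikov integrals [2,3] indicate stochastic layers. Fractal boundaries between collapse and inflation were found numerically in [4], and a chaotic exit to inflation was described in [5]. Non-integrability was proved in [6,7]. We know of no earlier determination of the inflation threshold, and of no proof of Arnol'd diffusion in these models.

Our first result concerns the homogeneous model. Let $P_\infty$ be the infimum of $P$ over histories that eventually inflate. Let $P_1$ be the infimum over those whose first universe inflates. We prove that, for all $m\ge0$ and $\Lambda>0$,
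$$P_\infty\asymp (m^2+\Lambda)^{-1/2},\qquad P_1\asymp\Lambda^{-1/6}(m^2+\Lambda)^{-1/3},$$
where $\asymp$ means equality up to absolute positive factors. Thus $P_\infty$ stays bounded as $\Lambda\to0$, while the separatrix value diverges.

The scale $1/m$ appears heuristically in [1,2]. The averaged Hamiltonian of [1] suggests immediate inflation above that scale, and the formula for $P_1$ shows that this fails when $m^2\gg\Lambda$. Inflation is reached instead through a sequence of growing cycles. The mechanism resembles exponential Fermi acceleration [8]. Growing cycles have also been discussed for a scalar field with an assumed bounce [9].

Our second result concerns $N\ge2$ modes and small $\varepsilon=m^2/4\Lambda$. The fractions of the energy carried by the modes can follow any prescribed path, in $O(1/\varepsilon)$ cycles and conformal time $O(\varepsilon^{-2})$. The last universe can then be made to inflate, to recollapse, or to do neither.

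There is a large theory of Arnol'd diffusion [10]. It includes results for generic perturbations [11–13], a recent preprint on generic analytic systems [14], and constructions near a saddle-center-center equilibrium [15]. Genericity theorems do not decide the question for a given Hamiltonian. Ours is also degenerate: the unperturbed field frequencies are constant and are integers, whereas the isochronous theory of [16] uses Diophantine frequencies. We borrow the separatrix map [17] and the idea of alternating homoclinic excursions with waits near the hyperbolic set [10,18]. The specific step here is to remove the resonances with the frequency corrections of orders $\varepsilon$ and $\varepsilon^2$.

Section 2 introduces the models and analyzes a single cycle of each. Section 3 states and proves the two theorems. Section 4 discusses their scope.

## 2 The model

Fix positive integers $n_1<\dots<n_N$. The Hamiltonian constraint is
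$$H=\tfrac12\Big[-(p_a^2+a^2-2\Lambda a^4)+\sum_k\big(p_k^2+(n_k^2+m^2a^2)\psi_k^2\big)\Big]=0 .$$
The homogeneous model of [1] has $N=1$, $n_1=1$. Its inhomogeneous model has $N=2$, $n_1=1$. With primes denoting derivatives in conformal time $\eta$,
$$a''=a(-1+4\Lambda a^2+m^2|\psi|^2),\qquad \psi_k''=-(n_k^2+m^2a^2)\psi_k. \tag{2.1}$$
The field energy $\mathcal E=\frac12\sum_k(\psi_k'^2+(n_k^2+m^2a^2)\psi_k^2)$ satisfies
$$a'^2=2\mathcal E-a^2+2\Lambda a^4,\qquad \mathcal E'=m^2aa'|\psi|^2. \tag{2.2}$$

A *datum* $z$ is a nonzero value of $(\psi,\psi')$ at $a=0$, where $a'=P=\sqrt{2\mathcal E}$. The universe *inflates* if $a\to\infty$. It *recollapses* if $a$ vanishes again, at a time $T(z)$; otherwise we put $T=\infty$. After a recollapse we reverse the sign of $a$, which is a symmetry, and obtain the next datum $F(z)$. Since $\mathcal E>0$, zeros of $a$ are simple, so $T$ and $F$ are continuous on the open set of recollapsing data.

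**Lemma 1.** *Let $\Lambda>0$.*

*(i) Suppose that at some time $a\ge0$, $a'>0$, and either $\mathcal E>1/16\Lambda$ or $a^2\geq1/4\Lambda$. Then the universe inflates, and its Hubble rate $a'/a^2$ tends to $\sqrt{2\Lambda}$.*

*(ii) Throughout a recollapsing cycle, $a^2<1/4\Lambda$ and $\mathcal E\le1/16\Lambda$.*

*(iii) The inflating data form an open set, and $T$ is continuous with values in $(0,\infty]$.*

*Proof.* (i) In the first case, $\mathcal E$ does not decrease while $a$ rises, and $a'^2\ge2\mathcal E-1/8\Lambda>0$. In the second case, $a''\ge0$. So $a$ grows without bound. Since $\mathcal E'\le2\mathcal Ea'/a$, we have $\mathcal E=O(a^2)$, and (2.2) gives the limit.

(ii) The radius is convex where $a^2\ge1/4\Lambda$, so it cannot return from there. If $\mathcal E>1/16\Lambda$, then $a'\ne0$, and (i) applies forward or backward in time.

(iii) Openness follows from (i). By (ii), a limit of recollapsing solutions with bounded $T$ also recollapses, which gives continuity where $T=\infty$. ∎

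### 2.1 The homogeneous model

Rescaling $(a,\psi)$ by $1/m$ sets $m=1$ and replaces $\Lambda$ by $\lambda=\Lambda/m^2$. Put $\omega=\sqrt{1+a^2}$ and $J=\mathcal E/\omega$, and write $\psi=\sqrt{2J/\omega}\,\sin\varphi$, $\psi'=\sqrt{2J\omega}\,\cos\varphi$. Then
$$(\log J)'=-\frac{\omega'}{\omega}\cos2\varphi,\qquad \varphi'=\omega+\frac{\omega'}{2\omega}\sin2\varphi,\qquad a'^2=2J\omega-a^2+2\lambda a^4. \tag{2.3}$$

Now rescale $a$ and $\psi$ by $L$, time by $1/L$, and $J$ by $L^3$. As $L\to\infty$ and $\lambda\to0$, the equations tend to the scale-invariant system
$$a''=a\psi^2,\qquad\psi''=-a^2\psi,\qquad a'^2=\psi'^2+a^2\psi^2, \tag{2.4}$$
in which $\omega=a$ and $J=a'^2/2a$. The next lemma shows that this system changes $J$ across the singularity.

**Lemma 2.** *Along a solution of (2.4) with $a'>0$, $J$ has a limit $J_\infty\in(0,\infty)$ as $a\to\infty$. The convergence is locally uniform, and $J_\infty$ is a locally Lipschitz function of the state in $a>0$. Let $g(\sigma)$ be the limit for the initial state $a=0$, $a'=\psi'=1$, $\psi=\sigma$. Then $g$ is continuous, and $g(\sigma)>g(-\sigma)$ for large $\sigma$.*

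*Proof.* Put $X=a^2/a'$. Then $d\log X/d\log a=2-\sin^2\varphi$, so $X\to\infty$. For $X\ge1$,
$$\frac{dX}{d\varphi}=\frac{X(2-\sin^2\varphi)}{X+\frac12\sin2\varphi},\qquad \frac{d\log J}{d\varphi}=-\frac{\cos2\varphi}{X+\frac12\sin2\varphi}.$$
The first derivative lies in $[2/3,4]$, so $X$ grows linearly in $\varphi$. One integration by parts shows that $\log J$ converges, with remainder $O(1/X)$. The $X$-derivatives of both right sides are $O(X^{-2})$, which is integrable in $\varphi$. Gronwall's inequality gives the Lipschitz property, and continuity of $g$ follows.

By scaling and the symmetry $\psi\to-\psi$, the ratio $g(\sigma)/g(-\sigma)$ equals $J_\infty^+/J_\infty^-$ for the solutions with $a=0$, $\psi=1$, $\psi'=\pm\delta$, where $\delta=\sigma^{-2}$. Put $\xi=a/\psi$, $v=\psi'/\psi^2$ and $r=\sqrt{\xi^2+v^2}$. Then
$$\frac{dv}{d\xi}=-\frac{\xi^2+2v^2}{r-\xi v},\qquad \frac{d\log\psi}{d\xi}=G:=\frac{v}{r-\xi v},\qquad \partial_vG=\frac{\xi^2}{r(r-\xi v)^2}\geq 0 .$$
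For $r\le1/2$, the first right side is bounded by $3r$ and is uniformly Lipschitz in $v$. Hence, for small $\delta$ and $0\le\xi\le1/10$,
$$|v_\pm|\le2\delta+2\xi^2,\qquad c\delta\le v_+-v_-\le C\delta .$$
If also $\xi\ge4\delta$, then $|v_\pm|\le\xi$, so $\partial_vG\ge c/\xi$ between the two solutions. Therefore $\log(\psi_+/\psi_-)\ge c\delta\log(1/\delta)$ at $\xi=1/10$.

On that section, scale invariance gives $J_\infty=\psi^3\Gamma(v)$ with $\log\Gamma$ locally Lipschitz. Thus
$$\log(J^+_\infty/J^-_\infty)\ge3c\delta\log(1/\delta)-C\delta>0$$
for small $\delta$. ∎

For a datum of the full system, put $L=\max(|\psi|,|\psi'|^{1/2})$. When $\psi'\ne0$, define its *shape* and *size* by
$$\sigma=\operatorname{sgn}(\psi')\,\psi/|\psi'|^{1/2},\qquad \mathcal J=|\psi'|^{3/2}g(\sigma).$$
The next two lemmas are stated for arbitrary sequences of solutions, so their error terms are uniform.

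**Lemma 3.** *Let $L\to\infty$ and $\lambda\to0$. If $K\to\infty$ slowly enough, then $a$ rises monotonically to $KL$, and there $J\asymp L^3$. If $\sigma$ is bounded, then at that point $J=\mathcal J(1+o(1))$, and $\varphi$ has advanced by $o(L^3)$.*

*Proof.* Since $2\mathcal E\ge L^2$ while $a$ rises, (2.2) shows that $a$ rises to $L/2$. Whenever $|\psi|\ge1$, (2.2) also gives $|d\psi/da|\le1$. So $|\psi|\le3L/2$ on this stretch, and $|\psi|\ge L/2$ if $|\psi(0)|=L$. From $d\mathcal E/da=a\psi^2$ we obtain $\mathcal E\asymp L^4$ at $a=L/2$.

The rescaled state at that point lies in a fixed compact set on which $a,a'>0$. Convergence to (2.4) and Lemma 2 give the first claim. For bounded $\sigma$, apply the same argument starting from $a=0$. By (2.3), the phase advance is $O_K(1)+O(\log KL)$. ∎

**Lemma 4.** *Consider solutions which at some time have $a=a_0$, $a'\ge0$ and $J=J_0$, where*
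$$a_0\to\infty,\qquad J_0/a_0^3\to0,\qquad a_0/J_0\to A_0\in[0,2],\qquad\lambda J_0^2\to\beta<\infty .$$

*(i) If $\beta>1/54$, they eventually inflate.*

*(ii) If $\beta<1/54$, they eventually recollapse, with $\max a\asymp J_0$. While $a\ge\min(a_0,J_0/2)$ we have $J=J_0(1+o(1))$. At the final singularity, $cJ_0/a_0\le P^2\le CJ_0a_0$.*

*(iii) In case (ii) with $A_0=0$, the phase advances by $J_0(\Theta(\beta)+o(1))$, where $\Theta$ is continuous and increasing and $\Theta(0)=2\pi$.*

*Proof.* Put $\chi=\omega'/\omega^2$. From (2.3),
$$\big(\log J+\tfrac12\chi\sin2\varphi\big)'=\tfrac12\chi'\sin2\varphi+\tfrac14\chi^2\omega\sin4\varphi .$$
Suppose that $J_0/2\le J\le2J_0$, $1\le a\le CJ_0$ and $\lambda a^3\le CJ_0$. Then $a'^2\le CJ_0a$ and $|a''|\le CJ_0$. Hence $|\chi|\le C(J_0/a^3)^{1/2}$ and $|\chi'|+\chi^2\omega\le CJ_0/a^2$.

Where $a\le J_0/2$ we also have $a'^2\ge J_0a/2$, so the motion is monotone. On a stretch within $a_0\le a\le J_0/2$, integration gives
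$$|\Delta\log J|\le C(J_0/a_0^3)^{1/2}. \tag{2.5}$$
Where $a\ge J_0/2$, the change over a bounded time is $O(1/J_0)$. By continuity, these bounds maintain the assumption on $J$.

The variable $A=a/J_0$ obeys
$$A''=-A+4\lambda J_0^2A^3+\frac{Ja}{J_0\omega}(1-\cos2\varphi).$$
While $A$ stays in a compact subset of $(0,\infty)$, the identity $\cos2\varphi=(\sin2\varphi)'/2\omega+O(\chi)$ shows that $\cos2\varphi\to0$ weakly. So, from $A=\max(A_0,1/2)$ onward and on bounded time intervals, $A$ converges in $C^1$ to a solution of
$$A''=1-A+4\beta A^3,\qquad A'^2=A(2-A+2\beta A^3).$$
The cubic factor is positive for all $A>0$ exactly when $\beta>1/54$. In that case the solution reaches $4\beta A^2>1$ with $A'>0$, and Lemma 1 gives (i).

For $\beta<1/54$, the limit solution turns at a simple root $A_m\in[2,3)$ and comes back. Estimate (2.5) then carries the descent to $a_1=\min(a_0,J_0/2)$. Let $J_1,\omega_1$ be the values there. Below $a_1$, (2.3) gives $J\ge J_1\omega/\omega_1$, and hence $a'^2\ge(J_1/\omega_1)\omega^2$. So $a$ reaches zero, with the stated lower bound on $P$. The upper bound holds because $\mathcal E$ decreases during the descent.

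The phase advance is $\int\omega\,d\eta+O(\log J_0)$. If $A_0=0$, the last stretch contributes at most $a_0(\omega_1/J_1)^{1/2}=o(J_0)$. Dominated convergence on the rest gives
$$\Theta(\beta)=2\int_0^{A_m}\frac{A^{1/2}\,dA}{\sqrt{2-A+2\beta A^3}}=2\int_0^2\frac{A^{1/2}\,ds}{(1-6\beta A^2)\sqrt{2-s}},\qquad s=A-2\beta A^3 .$$
At fixed $s$, $A$ increases with $\beta$. This proves (iii). ∎

### 2.2 The inhomogeneous model

Put $(x,y)=2\sqrt\Lambda\,(a,\psi)$, $\varepsilon=m^2/4\Lambda$ and $V=1-x^2$, and write $t$ for conformal time. Rescale $\mathcal E$ by $4\Lambda$, so that its separatrix value is $1/4$. With $\omega_k=\sqrt{n_k^2+\varepsilon}$, set
$$y_k=\sqrt{2E_k}\,\omega_k^{-1}\sin\varphi_k,\qquad y_k'=\sqrt{2E_k}\cos\varphi_k .$$
The equations become
$$x''=x(\varepsilon|y|^2-V),\qquad(\log E_k)'=\frac{\varepsilon V}{\omega_k}\sin2\varphi_k,\qquad\varphi_k'=\omega_k-\frac{\varepsilon V}{\omega_k}\sin^2\varphi_k. \tag{2.6}$$
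With $h=\sum E_k-\frac14$ and $d=\frac14-\mathcal E$, we have
$$x'^2=\tfrac12V^2-2d,\qquad d=-h+\tfrac12\varepsilon V|y|^2,\qquad d'=-\varepsilon xx'|y|^2. \tag{2.7}$$

On the massless separatrix, $x=\tanh(t/\sqrt2)$ and $V=U(t):=\operatorname{sech}^2(t/\sqrt2)$. For a datum $z=(E,\varphi)$, define
$$E_k^\pm=E_k+\frac{\varepsilon E_k}{n_k}\int_0^{\pm\infty}U\sin(2\varphi_k+2n_kt)\,dt,\qquad\varphi_k^\pm=\varphi_k-\frac\varepsilon{n_k}\int_0^{\pm\infty}U\sin^2(\varphi_k+n_kt)\,dt,$$
and $h^\pm=\sum E_k^\pm-\frac14$. Put $\kappa_k=4\pi/\sinh(\sqrt2\pi n_k)$. Since $\int_{\mathbb R}U\cos2n_kt\,dt=n_k\kappa_k$ and $\int_{\mathbb R}U\,dt=2\sqrt2$,
$$E^+-E^-=\varepsilon v,\qquad\varphi^+-\varphi^-=\varepsilon u,\qquad h^+-h^-=\varepsilon S, \tag{2.8}$$
where
$$v_k=\kappa_kE_k\sin2\varphi_k,\qquad u_k=-\frac{\sqrt2}{n_k}+\frac{\kappa_k}2\cos2\varphi_k,\qquad S=\sum_kv_k .$$
Constants below may depend on the $n_k$, and the error terms are uniform as $\varepsilon\to0$.

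**Lemma 5.** *Fix $C_0,c>0$. Let $\varepsilon$ be small, and let a datum have $|h|\le C_0\varepsilon$. If $h^+\ge c\varepsilon$, it inflates. If $h^+\le-c\varepsilon$, it recollapses with $T<1/\varepsilon$.*

*Proof.* While $x$ rises in $[0,1]$, (2.7) gives $|d|\le C_1\varepsilon$. Let $t_1$ be the first time at which $V^2=8C_1\varepsilon$. Before $t_1$ we have $x'\ge V/2$, so $V\le4\exp(-t)$. Moreover $V\to U$ locally uniformly, and $t_1\to\infty$ with $t_1=O(\log\varepsilon^{-1})$.

Dominated convergence in (2.6) gives $h(t_1)=h^++o(\varepsilon)$, and so $d(t_1)=-h^++o(\varepsilon)$. If $h^+\ge c\varepsilon$, then $d(t_1)<0$ and Lemma 1 applies.

Suppose that $h^+\le-c\varepsilon$. Since $1-x(t_1)=O(\sqrt\varepsilon)$, $d$ changes by $O(\varepsilon^{3/2})$ during the rest of the rise. So $V\ge\sqrt{2c\varepsilon}$ there, and also during the subsequent descent. Hence $x''\le-c'\sqrt\varepsilon\,x$. By Sturm comparison, $x$ vanishes within a further time $O(\varepsilon^{-1/4})$. ∎

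Call a datum *long* if $1/\varepsilon\le T<\infty$.

**Lemma 6.** *(i) On every recollapsing cycle, $V\le C(\exp(-t)+\exp(t-T)+\varepsilon)$.*

*(ii) If $z$ is long, then $h^+(z)=o(\varepsilon)$ and $h^-(Fz)=o(\varepsilon)$.*

*(iii) If also $T\le K\varepsilon^{-2}$ with $K$ fixed, then, up to errors $o(\varepsilon)+O_K(\varepsilon^3T)$,*
$$E^-(Fz)=E^+(z),\qquad\varphi_k^-(Fz)=\varphi_k^+(z)+\Big(n_k+\frac\varepsilon{2n_k}-\varepsilon^2b_k(E)\Big)T,$$
*where*
$$b_k(E)=\frac1{n_k}\sum_l\frac{E_l}{2n_l^2}+\frac1{8n_k^3}+\frac{E_k}{4n_k^3(1+2n_k^2)} .$$

*Proof.* (i) Lemma 1 gives $x<1$, $|y|^2\le1/2$ and $|x'|\le V/\sqrt2$. Where $x\le9/10$ we have $x''\le-x/10$. That set therefore consists of an initial and a final interval, each of length at most $\pi\sqrt{10}$. Between them, $w=1-x$ satisfies
$$w''=x(1+x)w-\varepsilon x|y|^2\ge w-\varepsilon/2 .$$
The maximum principle gives (i).

(ii) Put $\ell=\log\varepsilon^{-1}$. On $[\ell,T-\ell]$ both $V$ and $x'$ are $O(\varepsilon)$, so $h$ and $d$ are $O(\varepsilon^2)$ there. By (i) and (2.7), $d(0)=O(\varepsilon)$, and hence $V\to U$ locally uniformly. On $[0,\ell]$ we have $V\le C\exp(-t)$. Dominated convergence gives
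$$E(\ell)=E^+(z)+o(\varepsilon),\qquad\varphi(\ell)=\varphi^+(z)+\omega\ell+o(\varepsilon). \tag{2.9}$$
The time-reversed statements hold at $T-\ell$, with $E^-(Fz)$ and $\varphi^-(Fz)$. This proves (ii).

(iii) On $[\ell,T-\ell]$ we have $w''-2w=-\varepsilon|y|^2+O(\varepsilon^2)$. The first two derivatives of $E_l$ and of $\varphi_l-\omega_lt$ are $O(\varepsilon^2)$ there. Consequently
$$W=\sum_l\frac{E_l}{\omega_l^2}\Big(\frac12-\frac{\cos2\varphi_l}{2+4\omega_l^2}\Big)$$
satisfies $W''-2W=-|y|^2+O(\varepsilon^2)$. The difference $R=w-\varepsilon W$ is $O(\varepsilon)$ at the endpoints and obeys $R''-2R=O(\varepsilon^2)$. By the maximum principle,
$$\int_\ell^{T-\ell}|V-2\varepsilon W|\,dt=O(\varepsilon+\varepsilon^2T).$$
Up to terms whose integral is $O(\varepsilon^2+\varepsilon^3T)$, equations (2.6) now read
$$(\log E_k)'=\frac{2\varepsilon^2}{\omega_k}W\sin2\varphi_k,\qquad\varphi_k'=\omega_k-\frac{\varepsilon^2}{\omega_k}W(1-\cos2\varphi_k).$$
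The oscillating terms have phases $2\varphi_l$, $4\varphi_k$, or $2\varphi_k\pm2\varphi_l$ with $l\ne k$. Their frequencies are bounded away from zero because the $n_k$ are distinct. Integration by parts bounds their total contribution by $O_K(\varepsilon^2)$.

The product $W\sin2\varphi_k$ has no other terms. The non-oscillating part of $W(1-\cos2\varphi_k)$ is
$$\sum_l\frac{E_l}{2\omega_l^2}+\frac{E_k}{4\omega_k^2(1+2\omega_k^2)} .$$
Replacing $E(t)$ by $E(0)$ and $\omega_l$ by $n_l$ in this expression changes the phase by $O_K(\varepsilon^3T)$. Finally, use $\omega_k=n_k+\varepsilon/2n_k-\varepsilon^2/8n_k^3+O(\varepsilon^3)$, together with (2.9) and its time reverse. ∎

## 3 Analytical Results

### 3.1 Homogeneous Model

**Theorem 1.** *For all $m\ge0$ and $\Lambda>0$, with absolute constants,*

*(a) $P_\infty\asymp(m^2+\Lambda)^{-1/2}$;*

*(b) $P_1\asymp\Lambda^{-1/6}(m^2+\Lambda)^{-1/3}$.*

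*The upper bound in (a) is achieved by a history that starts with $\psi=0$ and inflates after $O(\log(2+m^2/\Lambda))$ cycles. For $\Lambda=0$ and $m>0$, there is a history whose maximal radii grow geometrically.*

*Proof.* **Lower bound in (a).** By rescaling, take $m^2+\Lambda=1$, which is a compact set of parameters. Write
$$(a,a')=r\sqrt{2I}\,(\sin\theta,\cos\theta),\qquad(\psi,\psi')=r\sqrt{2j}\,(\sin\phi,\cos\phi),$$
with $r$ small. Solving the constraint gives
$$I=j+r^2j^2\big(4\Lambda\sin^4\theta+2m^2\sin^2\theta\sin^2\phi\big)+O(r^4).$$
This is the Hamiltonian for $(j,\phi)$ with $\theta$ as time. The map $F^2$ is its period-$2\pi$ map, so it is analytic and exact area-preserving on annuli.

By first-order averaging, $F^2$ differs by $O(r^4)$ from the time-$2\pi r^2$ flow of
$$j^2B(\phi),\qquad B=\tfrac32\Lambda+\tfrac14m^2(2+\cos2\phi)\ge\tfrac14 .$$
The level curves of this function are closed. In its action-angle variables $(\mathcal A,\alpha)$ it equals $\mathcal A^2/\langle B^{-1/2}\rangle^2$, where the brackets denote the mean over $\phi$.

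We use Moser's small twist theorem [19]. It states that an analytic exact area-preserving map $(\mathcal A,\alpha)\mapsto(\mathcal A,\alpha+r^2\nu(\mathcal A))+O(r^4)$ of an annulus, with $\nu'\neq0$, has invariant circles around the annulus for all small $r$. The smallness condition is uniform on compact families. Here $\nu'$ is a nonzero constant. So an invariant circle encloses a disc $P\le c$, and no history starting in that disc inflates.

**Reduction to small $\lambda$.** Suppose $\Lambda\ge\lambda_0m^2$ for an absolute $\lambda_0>0$. Then the bound just proved and $P_\infty\le P_1\le1/\sqrt{8\Lambda}$ give both (a) and (b). From now on $m=1$ and $\lambda$ is small.

**Proof of (b).** Take $\psi=C\lambda^{-1/6}$ and $\psi'=0$. Lemma 3 gives $\lambda J_0^2\asymp C^6$ at $a_0=KL$. For large $C$, Lemma 4 gives inflation.

Conversely, let $\lambda\to0$ and $P=o(\lambda^{-1/6})$. We show that the first universe does not inflate, passing to subsequences as needed. If $L\to\infty$, then $L\le P$, and Lemmas 3 and 4 apply with $\beta=0$.

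If $L$ is bounded, put $a_0=\lambda^{-1/5}$. At a critical point of $a$ in $(0,a_0]$, the constraint gives $\psi^2\le a^2/(1+a^2)$, and therefore $a''<0$. So a universe that stops rising before $a_0$ cannot inflate. If it does reach $a_0$, then (2.3) gives $(\frac12-o(1))a_0\le J_0\le Ca_0$. Lemma 4 again applies with $\beta=0$.

**The growth step.** By Lemma 2, we can choose $\sigma_*>0$ with $g(\sigma_*)/g(-\sigma_*)=\rho^4>1$. A *$Y$-arc* is a continuous arc of data with $\psi'>0$ and $0\le\sigma\le\sigma_*$, along which $\mathcal J$ runs from $Y$ to $\rho Y$ without leaving $[Y,\rho Y]$.

We claim that, for some absolute $Y_*$, the image of a $Y$-arc contains a $\rho^2Y$-arc whenever $Y\ge Y_*$ and $\lambda(\rho Y)^2\le1/(54\rho)$.

By Lemmas 3 and 4, the whole arc recollapses. The phase advances at its two ends differ by at least $(2\pi(\rho-1)-o(1))Y$. At $a=0$ the phase is the polar angle of the datum, so the image winds many times around the origin. It therefore contains a subarc with $\psi'>0$ on which the new shape $\tilde\sigma$ runs through $[0,\sigma_*]$.

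Let $\tilde z=F(z)$ lie on this subarc. Taking $K$ to grow slowly, the bounds on $P$ in Lemma 4 give $L^{0.49}\le\tilde L\le L^{1.01}$. We compute $J$ in two ways at the point $a=L^{5/4}$ of the descent.

- Forward from $z$, Lemma 4 gives $\mathcal J(z)(1+o(1))$.
- Backward from $\tilde z$, the shape is $-\tilde\sigma$. Lemma 3 and (2.5) give $|\tilde\psi'|^{3/2}g(-\tilde\sigma)(1+o(1))$. Here (2.5) applies because $\tilde L\ll L^{5/4}\ll\tilde L^3$ and $\lambda a^3\to0$.

Hence
$$\mathcal J(\tilde z)=\frac{g(\tilde\sigma)}{g(-\tilde\sigma)}\,\mathcal J(z)\,(1+o(1)).$$
At $\tilde\sigma=0$ this is below $\rho^2Y$, and at $\tilde\sigma=\sigma_*$ it is above $\rho^3Y$. The claim follows.

**Upper bound in (a).** For small $\lambda>0$, choose $Y_0\in[Y_*,\rho^2Y_*)$ and an integer $M\geq 0$ with
$$\rho^{2M+3/2}Y_0=(54\lambda)^{-1/2}.$$
Start from the $Y_0$-arc on the axis $\psi=0$, where $P$ is bounded by an absolute constant. The growth step can be applied $M+1=O(\log\lambda^{-1})$ times. On the last arc, $\rho\le54\lambda\mathcal J^2\le\rho^3$. By Lemmas 3 and 4, all its points inflate, provided $Y_*$ is large.

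For $\lambda=0$ the step can be repeated forever. The corresponding compact parameter intervals are nested, so they have a common point. Its successive maximal radii are comparable to $\rho^{2i}$. ∎

### 3.2 Inhomogeneous Model

At each singularity, let $f_k=(\psi_k'^2+n_k^2\psi_k^2)/2\mathcal E$ be the fraction of the energy in mode $k$. We say that a finite history *follows* a path within $\delta$ if the polygon through its successive vectors $f$ stays within $\delta$ of the path, after monotone reparametrization.

**Theorem 2.** *Let $N\ge2$, let $n_1<\dots<n_N$ be positive integers, and let $\delta>0$. Let $\gamma$ be any continuous path, parametrized by $[0,1]$, in the simplex $\{f_k>0,\ \sum f_k=1\}$. There are $C,\varepsilon_0>0$ with the following property.*

*For every $0<\varepsilon=m^2/4\Lambda<\varepsilon_0$, there are histories that start with all $\psi_k=0$ and follow $\gamma$ within $\delta$. They do so in at most $C/\varepsilon$ cycles and conformal time at most $C\varepsilon^{-2}$. The next universe can be prescribed to inflate, to recollapse, or to remain forever in $0<a\le1/2\sqrt\Lambda$. The inflating alternative holds on an open set of initial data.*

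All data in the proof have $f=4E+O(\varepsilon)$. We therefore regard $\gamma$ as a path in $\Delta=\{E_k>0,\ \sum E_k=1/4\}$. Write $n^{-1}$ for the vector $(1/n_k)$.

A *crossing arc* is a continuous arc of data with $T<1/\varepsilon$ at one end and inflation at the other. By Lemma 1, $T$ runs through any prescribed compact interval in $[1/\varepsilon,\infty)$ along some subarc. A family of crossing arcs, one for each small $\varepsilon$, *converges* to $(E^\circ,\varphi^\circ)$ if its long points do so uniformly.

Call $(E,\theta)$ *regular* if $S=0$ and $n\cdot\partial_\theta S>0$ there. Call $E$ *nonresonant* if no nonzero $q\in\mathbb Z^N$ satisfies
$$q\cdot n=q\cdot n^{-1}=q\cdot b(E)=0 .$$
Nonresonant points are dense in $\Delta$. Indeed, if $q\cdot n^{-1}=0$, then
$$q\cdot b(E)=\text{const}+\sum_k\frac{q_kE_k}{4n_k^3(1+2n_k^2)} .$$
This is constant on $\Delta$ only if all the coefficients of the $E_k$ are equal. Then all $q_k$ have the same sign, and $q\cdot n=0$ forces $q=0$. So the resonant points lie in countably many proper affine subspaces.

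The construction alternates two operations. The first uses one very long cycle to reset the phases.

**Lemma 7.** *Let crossing arcs converge to $(E^\circ,\varphi^\circ)$, with $E^\circ\in\Delta$ nonresonant. Arbitrarily near any regular point $(E^\circ,\theta_*)$ there is a regular point $(E^\circ,\theta)$ with the following property. After one cycle of duration $O(\varepsilon^{-2})$, suitable subarcs become crossing arcs converging to $(E^\circ,\theta)$.*

*Proof.* By Kronecker's theorem, the phases
$$\theta=\varphi^\circ+\alpha n+\alpha'n^{-1}-p\,b(E^\circ),\qquad\alpha,\alpha'\in\mathbb R,\quad p>0,$$
are dense in the torus. Choose one near $\theta_*$, and adjust $\alpha$ slightly so that $S=0$. Now choose $T^\circ$ with
$$\varepsilon^2T^\circ\to p,\qquad \tfrac12\varepsilon T^\circ\equiv\alpha'+O(\varepsilon)\pmod{2\pi\textstyle\prod n_k},\qquad T^\circ\equiv\alpha\pmod{2\pi}.$$
These conditions can be met by successive adjustments of size $O(1/\varepsilon)$ and $O(1)$.

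Take a subarc on which $\tau=T-T^\circ$ runs through $[-\tau_0,\tau_0]$, with $\tau_0$ small and fixed. By Lemma 6, its image has $E=E^\circ+o(1)$, $\varphi=\theta+n\tau+o(1)$ and $h^-=o(\varepsilon)$. By (2.8),
$$h^+=\varepsilon S(E^\circ,\theta+n\tau)+o(\varepsilon).$$
This has opposite signs at the two ends, so Lemma 5 shows that the image is a crossing arc. Its long points have $h^+=o(\varepsilon)$, and hence $\tau=o(1)$. ∎

The second operation uses many shorter cycles to move the energies. Near a regular point $(E^\circ,\theta)$, define the analytic function $\tau(E,\vartheta)$ by $S(E,\vartheta+n\tau)=0$ and $\tau(E^\circ,\theta)=0$. With $\Pi=4\pi\prod n_k$, consider the slow system
$$\frac{dE}{ds}=v(E,\varphi),\qquad\frac{d\vartheta}{ds}=u(\varphi)-\Pi\,b(E),\qquad\varphi=\vartheta+n\,\tau(E,\vartheta), \tag{3.1}$$
starting at $(E^\circ,\theta)$. It preserves $\Delta$, because $\sum v_k=S=0$.

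**Lemma 8.** *Let crossing arcs converge to a regular point $(E^\circ,\theta)$, with $E^\circ\in\Delta$. There is $s_0>0$, locally uniform in the regular point, such that the following holds for $0<s_1\le s_0$. After $\lfloor s_1/\varepsilon\rfloor$ cycles, each of duration $O(1/\varepsilon)$, suitable subarcs become crossing arcs converging to $(E(s_1),\varphi(s_1))$. After $j$ of these cycles, the energies are $E(j\varepsilon)+o(1)$.*

*Proof.* Choose a neighborhood $\mathcal B$ of $(E^\circ,\theta)$ and $\tau_0>0$ with two properties. First, $\partial_\tau S(E,\vartheta+n\tau)\ge c$ on $\mathcal B\times[-\tau_0,\tau_0]$. Second, $\pm S\ge c$ at $\tau=\pm\tau_0$. Choose $s_0$ so that the solution of (3.1) stays well inside $\mathcal B$.

Let $t_j$ be the time of the $j$-th singularity along a history, with $t_0=0$, and let $z_j$ be the datum there. Let $t_j^\circ$ be the multiple of $2\pi$ nearest to $j\Pi/\varepsilon$. Put
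$$\tau_j=t_j-t_j^\circ,\qquad\vartheta_j=\varphi^-(z_j)-\big(n+\tfrac12\varepsilon n^{-1}\big)t_j,\qquad Z_j=(E^-(z_j),\vartheta_j).$$
For bounded $\tau_j$, the choice of $\Pi$ gives $\varphi(z_j)\equiv\vartheta_j+n\tau_j+O(\varepsilon)$ modulo $2\pi$.

Suppose inductively that the data $z_j$ form a crossing arc with $|\tau_j|\le\tau_0$. Then $t_{j+1}$ is continuous along the arc. It lies below $t_{j+1}^\circ-\tau_0$ at one end, since $\Pi>1$, and is infinite at the other. Select a subarc on which $\tau_{j+1}$ runs through $[-\tau_0,\tau_0]$. All its points are long, with $T=\Pi/\varepsilon+O(1)$.

For $j\ge1$, Lemma 6(ii) gives both $h^-(z_j)=o(\varepsilon)$ and $h^+(z_j)=o(\varepsilon)$ on this subarc. So $S(z_j)=o(1)$, and therefore $\tau_j=\tau(Z_j)+o(1)$. For $j=0$ the same conclusion follows from the assumed convergence. Lemma 6(iii) and (2.8) now give
$$Z_{j+1}=Z_j+\varepsilon\,\mathcal V(Z_j)+o(\varepsilon),$$
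where $\mathcal V$ is the vector field (3.1).

This recursion holds at every earlier step of each surviving history, with uniform errors. By the discrete Gronwall inequality, $Z_{j+1}$ stays within $o(1)$ of the solution of (3.1), and in particular inside $\mathcal B$.

On the new arc $h^-=o(\varepsilon)$, and at its two ends $\pm S\ge c/2$. By (2.8) and Lemma 5, it is again a crossing arc. This closes the induction. The long points of the last arc also satisfy $\tau_j=\tau(Z_j)+o(1)$, which gives the stated convergence. ∎

*Proof of Theorem 2.* Fix a compact neighborhood $\mathcal K\subset\Delta$ of the path. There is $c>0$ such that, for every $E\in\mathcal K$ and every unit vector $\mathbf d$ with $\sum d_k=0$, we can choose phases with
$$\sin2\theta_{*k}=\frac{c\,d_k}{\kappa_kE_k}\in[-\tfrac12,\tfrac12],\qquad\cos2\theta_{*k}>0 .$$
Then $v=c\,\mathbf d$ and $S=0$. Moreover, $n\cdot\partial_\theta S=2\sum n_k\kappa_kE_k\cos2\theta_{*k}$ has a uniform positive lower bound.

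Suppose that crossing arcs converge to a point with nonresonant $E^\circ\in\mathcal K$. Apply Lemma 7 near these phases, and then Lemma 8. With a uniform $s_0$, which we may take as small as we wish, the limiting energies satisfy
$$|E(s)-E^\circ-sc\,\mathbf d|\le sc/4,\qquad0\le s\le s_0 .$$
For each nonzero integer $q$ orthogonal to $n$ and $n^{-1}$, the function $q\cdot b(E(s))$ is analytic and nonzero at $s=0$. So we can stop at a time $s_1\in[s_0/2,s_0]$ for which $E(s_1)$ is again nonresonant. The operation can therefore be repeated.

Divide $\gamma$ into finitely many pieces of diameter much smaller than $\delta$ and than the distance from $\gamma$ to $\partial\mathcal K$. Take $cs_0$ smaller still. Aim $\mathbf d$ at the endpoint of the current piece. As long as the distance to that endpoint exceeds $cs_0$, it decreases during the operation by at least $3cs/4$. Finitely many operations thus follow all of $\gamma$, and their number does not depend on $\varepsilon$. Each takes $O(1/\varepsilon)$ cycles and time $O(\varepsilon^{-2})$.

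To begin, choose a nonresonant $E^\circ$ near $\gamma(0)$. Take the arc $\varphi=0$, $E=(1+\zeta)E^\circ$, $|\zeta|\le C_1\varepsilon$, on which all $\psi_k$ vanish. Here $h^+=\zeta/4+O(\varepsilon)$. For large $C_1$, Lemma 5 shows that this is a crossing arc, and it converges to $(E^\circ,0)$.

The final crossing arc has a recollapsing end and an inflating end. Both properties are open, so by connectedness the arc also contains a point with neither. By Lemma 1, that universe remains in $0<a\le1/2\sqrt\Lambda$. The inflating history is stable under small changes of its initial datum, since it passes through only finitely many singularities. ∎

Two features of the theorem are sharp. First, by (2.6) and Lemma 6, a cycle of duration $O(\varepsilon^{-2})$ changes $E$ by $O(\varepsilon)$. A transfer of order one therefore needs at least of order $1/\varepsilon$ such cycles. Second, the $n_k$ must be distinct. Two modes with equal $n_k$ that start from zero remain proportional, so their energy ratio never changes.

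## 4 Final Remarks

The two theorems separate two effects that were discussed together in [1]. Inflation from far below the separatrix already occurs with one homogeneous mode, provided $m^2\gg\Lambda$. Within a single universe the threshold is reduced by a factor of order $(\Lambda/m^2)^{1/3}$, and over many cycles by a factor of order $(\Lambda/m^2)^{1/2}$. Since inflation is an open condition, these reductions persist when further modes are added with small amplitude.

Arnol'd diffusion occurs for every sufficiently small mass. Along the separatrix it can move almost all the energy from the homogeneous mode to any other mode and back, before the fate of the last universe is decided.

Some questions remain open. We have not proved the suggestion of [1] that, at fixed $m$ and $\Lambda$, inhomogeneous modes allow inflation from arbitrarily small $P$. Theorem 1 excludes this for the homogeneous model, and the histories of Theorem 2 stay near the separatrix. Our constants are not explicit, so we make no claim that Theorem 2 covers the values $m=0.65$, $\Lambda=0.125$ used in [1]. Finally, we have kept the conventions of [1]: the metric is exactly FRW, and solutions are continued through $a=0$. The formula for $P_1$ does not depend on that continuation.
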